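\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf A short proof of the limit theorem for orthogonal range searches in random quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broutin and Sulzbach proved that the costs of all orthogonal range queries in a random
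two-dimensional quadtree, centred and rescaled, converge uniformly to a continuous random field, in
probability and with all moments. We give a short proof which uses no earlier result on quadtrees. It
rests on one contraction estimate for a deterministic integral equation and on Burkholder's
inequality. The argument also yields a polynomial rate, and it applies to $2$-d trees. In particular
the uniform convergence holds almost surely, which answers a question of Curien
[\emph{Combin.\ Probab.\ Comput.}, 21:683--694, 2012].
\end{abstract}

\section{Introduction}

\subsection{Quadtrees and range searching}

One of the main tasks of a data structure for points in the plane is to list the points that lie in a
given axis-parallel rectangle. This is an \emph{orthogonal range query}. It is called a \emph{partial
match} when the rectangle is a segment crossing the whole domain. The quadtree \cite{FiBe} and the
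$k$-d tree \cite{Be} are the classical structures of linear size for these tasks. For uniformly random
data, Broutin and Sulzbach \cite{BrSu} found the joint asymptotic behaviour of the costs of all range
queries. Their proof builds on a series of earlier papers, and our aim is to give a direct one.

Let $X_1,X_2,\dots$ be independent uniform points in the unit square. Their quadtree is described by
families $\cP_0,\cP_1,\dots$ of disjoint open rectangles, called \emph{cells}. We start from
$\cP_0=\{(0,1)^2\}$. Almost surely, $X_i$ lies in exactly one cell $\cR_i$ of $\cP_{i-1}$. The
horizontal and vertical lines through $X_i$ cut $\cR_i$ into four cells, which replace it in $\cP_i$.
Thus $\cP_n$ has $3n+1$ cells of total area one, and none of them contains any of $X_1,\dots,X_n$.

The search for a rectangle $Q$ visits the node storing $X_i$ exactly when $\cR_i$ meets $Q$. Its cost
in the tree of size $n$ is therefore
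\begin{equation}\label{eq:cost}
O_n(Q)=\#\{i\le n:\ \cR_i\cap Q\neq\emptyset\}.
\end{equation}
We identify $Q=[a,b]\times[c,d]$ with a point of $I=\{(a,b,c,d)\in[0,1]^4: a\le b,\ c\le d\}$, and
write $\vol(Q)$ or $|Q|$ for its area.

\subsection{Earlier work on the cost of queries}

Throughout the paper,
\begin{equation}\label{eq:beta}
\beta=\frac{\sqrt{17}-3}{2}=0.5615\ldots,\qquad\text{so that}\quad(\beta+1)(\beta+2)=4,
\qquad\text{and}\qquad h(t)=(t(1-t))^{\beta/2}.
\end{equation}

\noindent\textbf{Partial match queries.} Let $C_n(t)=O_n(t,t,0,1)$. Flajolet, Gonnet, Puech and Robson
\cite{FGPR} showed by singularity analysis that $\int_0^1\E[C_n(t)]\,dt$ is asymptotic to a multiple of
$n^\beta$. Using a coupling of Markov chains, Curien and Joseph \cite{CuJo} proved that
$n^{-\beta}\E[C_n(t)]\to K_1h(t)$ for each $t$, with an explicit $K_1>0$. Broutin, Neininger and
Sulzbach \cite{BrNeSu} added a uniform rate to this estimate and constructed a continuous limit
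process. They then obtained the convergence in distribution of $n^{-\beta}C_n$ from the functional
contraction method of \cite{NeSu}, which is based on Zolotarev metrics. From these results, Curien
\cite{Cu} deduced almost sure convergence for each fixed $t$ and uniform convergence in probability. He
asked whether the uniform convergence holds almost surely.

\medskip
\noindent\textbf{Orthogonal range queries.} Chanzy, Devroye and Zamora-Cura \cite{ChDeZa} determined
the order of the mean cost of a randomly placed range query in $k$-d trees, and Duch and Mart\'inez
\cite{DuMa} related range queries to partial matches. The limit theorem of \cite{BrSu} takes the
results of the previous paragraph as its input. Its proof runs the coupling and the functional
contraction method again for partial matches counted on one side of the query line. It then
constructs a second limit field for partial matches restricted to a segment, and proves convergence to
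it by a further contraction argument. Bounds on the height of the tree and on the bivariate empirical
process control the remaining terms. We know of no other proof.

\subsection{Main result: uniform convergence of the cost field}

We write $\|g\|$ for the supremum norm of a function and $\|\xi\|_p$ for the $L^p$ norm of a real
random variable. For a random function $g$, we set $\|g\|_{\infty,p}=\E[\|g\|^p]^{1/p}$.

\begin{thm}\label{thm:main}
There exist a random continuous function $\cO$ on $I$ and a constant $\varepsilon>0$ such that, for
every $p\ge1$, we have $\|\cO\|_{\infty,p}<\infty$ and
\[
\Big\|\frac{O_n-n\vol}{n^\beta}-\cO\Big\|_{\infty,p}=O(n^{-\varepsilon}).
\]
In particular, $\|n^{-\beta}(O_n-n\vol)-\cO\|\to0$ in probability, with convergence of all moments,
and almost surely.
\end{thm}

This is Theorem~1.1 of \cite{BrSu}, with the rate and the almost sure convergence added. Since limits
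in probability are unique, $\cO$ is the field studied there. Its fixed-point characterization and the
formula for its mean are separate results of \cite{BrSu}, which we neither use nor reprove.
Restricting to vertical segments answers Curien's question. (He states it for Poisson arrivals, which
amounts to a change of time.)

\begin{cor}
Almost surely, $n^{-\beta}C_n(t)\to\cO(t,t,0,1)$ uniformly in $t\in[0,1]$.
\end{cor}

\begin{rem}
In \cite{BrSu}, rectangles are half-open and the cost is extended by right-continuity. This agrees with
\eqref{eq:cost} for generic queries, meaning that $0<a<b<1$, $0<c<d<1$, and none of $a,b,c,d$ is a
coordinate of $X_1,\dots,X_n$. Any other value of that version is a limit of values at generic
queries, or belongs to an empty query with $a=1$ or $c=1$, where \eqref{eq:cost} vanishes too. As
$\vol$ and $\cO$ are continuous, passing to that version does not increase the supremum in
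Theorem~\ref{thm:main}.
\end{rem}

\subsection{Strategy of the proof and a combinatorial identity}

We first reduce the problem to queries which contain a corner of the unit square.

\begin{lem}\label{lem:nine}
For $(a,b,c,d)\in I$, let $(L_1,L_2,L_3)=([0,b],[a,1],[0,1])$ and
$(L'_1,L'_2,L'_3)=([0,d],[c,1],[0,1])$, and let $(\alpha_1,\alpha_2,\alpha_3)=(1,1,-1)$. Then
\[
(O_n-n\vol)(a,b,c,d)=\sum_{j,k=1}^3\alpha_j\alpha_k\,(O_n-n\vol)(L_j\times L'_k).
\]
\end{lem}

\begin{proof}
A non-empty interval $J\subseteq[0,1]$ meets at least one of $L_1,L_2$, and it meets both if and only
if it meets $[a,b]$. Hence $\ind{J\cap[a,b]\ne\emptyset}=\sum_j\alpha_j\ind{J\cap L_j\ne\emptyset}$.
The lengths satisfy the same relation, $b-a=b+(1-a)-1$. Multiply these identities by their analogues
for $[c,d]$, and sum over $\cR_1,\dots,\cR_n$.
\end{proof}

By symmetry, it is then enough to study the \emph{quadrant queries} $[0,x]\times[0,y]$. Let $W_i$ be
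the south-west corner of $\cR_i$. For $z=(x,y)\in[0,1]^2$, set
\begin{equation}\label{eq:G}
G_n(z)=O_n(0,x,0,y)=\#\{i\le n:\ W_i<z\}
\qquad\text{and}\qquad
Z_n(z)=\frac{G_n(z)-nxy}{n^\beta},
\end{equation}
where $<$ means strict inequality in both coordinates. Note that $G_n$ is non-decreasing in $x$ and $y$.

We compare $Z_n(z)$ with its conditional mean given the first $m$ points, where $m$ is a small power of
$n$. The conditional mean is a sum over the cells of $\cP_m$. In all but one of them, the query is
either trivial or bounded by a single line, and an estimate for the mean cost of such queries shows
that the sum is close to an explicit continuous function $M_m(z)$. Each later point $X_i$ changes the
conditional mean by at most about $i^{-\beta}$. Since $\beta>1/2$, these changes are square summable,
and so $Z_n(z)-M_m(z)$ is polynomially small in every $L^p$. Monotonicity makes this bound uniform in
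$z$. Finally, the same $M_m$ approximates $Z_n$ for a long range of $n$, which forces $(Z_n)$ to be a
Cauchy sequence. The limit field thus needs no separate construction.

\subsection{Relation to earlier methods}

Several ingredients are borrowed, although we prove all that we need about them. The kernel
\eqref{eq:kernel}, its two properties \eqref{eq:kernelprop} and the eigenfunction $h$ are due to Curien
and Joseph \cite{CuJo}, whose coupling is built on the lower bound in \eqref{eq:kernelprop}. The sums
$M_m$ are two-parameter variants of the martingales of \cite{BrNeSu,Cu}. Conditioning at a time which
is a small power of $n$ is the strategy of Curien \cite{Cu}, who follows Bertoin and Gnedin
\cite{BeGn}. One-sided partial matches come from \cite{BrSu}. Lemma~\ref{lem:nine} is a form of the
classical reduction of rectangle intersection counting to dominance counting \cite{EdOv}, and Euler
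differential equations are a standard tool for recurrences on search trees \cite{ChHwTs}.

The simplification comes from two observations. First, once the lower bound is subtracted from the
kernel, what is left is a contraction in a single step for a weighted supremum norm
(Lemma~\ref{lem:analytic}). This replaces the coupling, the tail bound on the coupling time, the
separate treatment of the boundary, and Poissonization. Second, the estimate for the mean already
bounds the increments of the Doob martingale of the cost (Lemma~\ref{lem:point}), and so controls all
moments. Together with the monotonicity of $G_n$, this replaces every contraction argument for random
functions.

\subsection{Plan of the paper}

Section~\ref{sec:cells} expresses conditional means as sums over cells and bounds the largest cell.
Section~\ref{sec:mean} estimates the mean cost of one-sided partial matches. Section~\ref{sec:quadrant}
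compares $Z_n$ with $M_m$, and Section~\ref{sec:proof} concludes. Section~\ref{sec:kd} treats $2$-d
trees. From now on, $C$ and the constants implied by $O(\cdot)$ are deterministic and absolute, while
$C_p$ depends only on $p$. Their values may change from line to line. We fix $\eta=1/20$, so that
$\beta>1/2+\eta$.

\section{The cells of a random quadtree}\label{sec:cells}

Since $W_i<X_i$ and $\Prob(X_i<z)=xy$, we have
\begin{equation}\label{eq:mu}
\mu(n,z):=\E[G_n(z)]-nxy=\E\big[\#\{i\le n:\ W_i<z,\ X_i\not<z\}\big].
\end{equation}
We extend $\mu(\cdot,z)$ to $[0,\infty)$ by linear interpolation. It vanishes at $0$, and is
non-decreasing and $1$-Lipschitz. Let $\psi_j(u,z)=\E[\mu(B,z)]$, where $B$ is binomial with parameters
$j$ and $u$. As $\E|B-ju|\le\sqrt j$, the Lipschitz property gives, for all $s\ge0$,
\begin{equation}\label{eq:psi}
|\psi_{j+1}(u,z)-\psi_j(u,z)|\le u
\qquad\text{and}\qquad
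|\psi_j(u,z)-\mu(su,z)|\le\sqrt j+|s-j|\,u.
\end{equation}

For a cell $R=(x_0,x_1)\times(y_0,y_1)$, let $z_R=(x_R,y_R)$ be the position of $z=(x,y)$ relative to
$R$, truncated to the unit square. That is,
\[
x_R=\min\Big\{1,\max\Big\{0,\frac{x-x_0}{x_1-x_0}\Big\}\Big\},
\]
and similarly for $y_R$. If $z\notin R$, then $z_R$ lies on the boundary of $[0,1]^2$. Let
$\cF_m=\sigma(X_1,\dots,X_m)$.

\begin{lem}\label{lem:cond}
For $0\le m\le n$ and $z=(x,y)\in[0,1]^2$,
\[
\E[G_n(z)\mid\cF_m]=G_m(z)+(n-m)xy+\sum_{R\in\cP_m}\psi_{n-m}(|R|,z_R).
\]
\end{lem}

\begin{proof}
Given $\cF_m$, the number $B$ of points among $X_{m+1},\dots,X_n$ that fall in $R\in\cP_m$ is binomial
with parameters $n-m$ and $|R|$. Given also $B$, these points are independent and uniform in $R$.
Rescaling $R$ to the unit square therefore turns their subtree into a random quadtree of size $B$. The
south-west corner $W$ of a cell contained in $R$ satisfies $W<z$ if and only if $W_R<z_R$. So these
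points contribute $\E[Bx_Ry_R+\mu(B,z_R)\mid\cF_m]=(n-m)|R|x_Ry_R+\psi_{n-m}(|R|,z_R)$ to the
conditional mean. Finally, $|R|x_Ry_R$ is the area of $R\cap([0,x]\times[0,y])$, and these areas add up
to $xy$.
\end{proof}

\begin{lem}\label{lem:largest}
Let $S_m=\max_{R\in\cP_m}|R|$. For all $m\ge1$ and $p\ge1$, we have
$\|S_m^\beta\|_p\le C_p\,m^{-1/2-\eta}$.
\end{lem}

\begin{proof}
Let $\Gamma_m=\{0,1/m,\dots,1\}^2$ and $r\ge0$. Suppose that $S_m>(4+r)/m$. Moving each side of the
largest cell inwards by at most $1/m$, we find an open rectangle with corners in $\Gamma_m$ and area
greater than $r/m$ which contains none of $X_1,\dots,X_m$. There are at most $(m+1)^4$ candidates, and
each is empty with probability at most $e^{-r}$. Hence $\Prob(mS_m>4+4\log(m+1)+r)\le e^{-r}$ for all
$r\ge0$. It follows that $\|S_m^\beta\|_p\le\|S_m\|_p^\beta\le C_p(\log(m+1)/m)^\beta$, and
$\beta>1/2+\eta$.
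\end{proof}

\section{The mean cost of one-sided partial match queries}\label{sec:mean}

Set $f(s,t)=\mu(s,(t,1))$. By \eqref{eq:mu}, $f(n,t)$ is the mean number of points to the right of the
line $\{x=t\}$ that are visited by the partial match at $t$. Note that $f(s,0)=f(s,1)=0$.

\begin{proposition}\label{prop:mean}
There is a constant $K$ such that $f(s,t)=Ks^\beta h(t)+O(\sqrt s)$ for all $s\ge0$ and $t\in[0,1]$.
\end{proposition}

Fix $t\in(0,1)$ and write $X_1=(U,V)$. Two cells of $\cP_1$ meet the line $\{x=t\}$. Their heights are
$V$ and $1-V$. Their common width $w$, and the relative position $\tau$ of the line in them, are given by
\[
(w,\tau)=\Big(U,\frac tU\Big)\quad\text{if }U>t,
\qquad\qquad
(w,\tau)=\Big(1-U,\frac{t-U}{1-U}\Big)\quad\text{if }U<t.
\]
For a function $g$ on $[0,\infty)\times(0,1)$, define $Tg(s,t)=2\,\E[g(swV,\tau)]$. The proposition
follows from a deterministic lemma, which is proved at the end of the section.

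\begin{lem}\label{lem:analytic}
Let $g$ be measurable on $[0,\infty)\times(0,1)$ and $1$-Lipschitz in its first variable, with
$g(0,\cdot)=0$. If $g(s,t)=Tg(s,t)+O(\sqrt s)$ on this domain, then there is a constant $K$ such that
$g(s,t)=Ks^\beta h(t)+O(\sqrt s)$ there.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Take expectations in Lemma~\ref{lem:cond} with $m=1$ and $z=(t,1)$, where $t\in(0,1)$. The two cells
that miss the line have $z_R=(0,1)$ or $z_R=(1,1)$, and their terms vanish. Hence, for $n\ge1$,
\[
f(n,t)=1-t+2\,\E\big[\psi_{n-1}(wV,(\tau,1))\big].
\]
For $s\ge1$, take $n=\lfloor s\rfloor$. Since $|f(s,t)-f(n,t)|\le1$, the second bound in
\eqref{eq:psi} gives
\begin{equation}\label{eq:rec}
f(s,t)=Tf(s,t)+O(\sqrt s).
\end{equation}
This also holds for $s<1$, because $0\le f(s,t)\le s$. Now apply Lemma~\ref{lem:analytic}. The cases
$t\in\{0,1\}$ are trivial.
\end{proof}

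\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
\emph{Step 1: the operator.} On $\{U>t\}$, the map $(U,V)\mapsto(u,v)=(UV,t/U)$ satisfies
$dU\,dV=du\,dv/v$. The case $U<t$ is symmetric. So $(wV,\tau)$ has the density
\begin{equation}\label{eq:kernel}
k_t(u,v)=\frac1v\,\ind{uv<t<v}+\frac1{1-v}\,\ind{u(1-v)<1-t<1-v},\qquad (u,v)\in(0,1)^2.
\end{equation}
Writing $\theta=\min\{t,1-t\}$, we read off that
\begin{equation}\label{eq:kernelprop}
\int_0^1k_t(u,v)\,dt=2(1-u)
\qquad\text{and}\qquad
k_t(u,v)\ge\ind{u<\theta}\quad\text{for }v\ne t.
\end{equation}
Furthermore,
\[
\E[w^\beta h(\tau)]=\int_t^1\big(t(r-t)\big)^{\beta/2}dr+\int_0^t\big((t-r)(1-t)\big)^{\beta/2}dr
=\frac{2h(t)}{\beta+2}.
\]
As $\E[V^\beta]=1/(\beta+1)$, it follows from \eqref{eq:beta} that $T$ fixes the function
$s^\beta h(t)$.

\medskip\noindent
\emph{Step 2: the average over $t$.} Let $F(s)=\int_0^1g(s,t)\,dt$ and $J(s)=\int_0^s(s-r)F(r)\,dr$.
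Then $F$ is continuous and $J''=F$. Integrating the hypothesis over $t$ and using
\eqref{eq:kernelprop}, we get, for $s>0$,
\begin{equation}\label{eq:euler}
F(s)=4\int_0^1(1-u)F(su)\,du+O(\sqrt s)=4s^{-2}J(s)+O(\sqrt s).
\end{equation}
This is an Euler equation for $J$. Set $\Lambda=sJ'+(\beta+1)J$. By \eqref{eq:beta} and
\eqref{eq:euler},
\[
(s^{-\beta-2}\Lambda)'=s^{-\beta-3}(s^2J''-4J)=O(s^{-\beta-1/2}).
\]
Since $\beta>1/2$, we may integrate over $[s,\infty)$. This gives
$\Lambda(s)=\lambda s^{\beta+2}+O(s^{5/2})$ for some constant $\lambda$ and all $s>0$. Integrating
$(s^{\beta+1}J)'=s^\beta\Lambda$ from $0$ then yields $J(s)=\lambda s^{\beta+2}/(2\beta+3)+O(s^{5/2})$.
By \eqref{eq:euler}, there is thus a constant $K$ such that
\[
F(s)=Ks^\beta\int_0^1h(t)\,dt+O(\sqrt s).
\]

\noindent
\emph{Step 3: the contraction.} Let $e(s,t)=g(s,t)-Ks^\beta h(t)$. By Step~1, $e=Te+O(\sqrt s)$. By
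Step~2, $\int_0^1e(su,v)\,dv=O(\sqrt s)$ for $u\in(0,1)$. We may therefore subtract $\ind{u<\theta}$
from the kernel:
\begin{equation}\label{eq:split}
e(s,t)=2\int_0^1\!\!\int_0^1\big(k_t(u,v)-\ind{u<\theta}\big)\,e(su,v)\,du\,dv+O(\sqrt s).
\end{equation}
The new kernel is non-negative by \eqref{eq:kernelprop}. We have
$\E[\sqrt{wV}]=\frac49\big(2-\theta^{3/2}-(1-\theta)^{3/2}\big)$ and
$(1-\theta)^{3/2}\ge1-\frac32\theta$, so
\begin{align*}
2\int_0^1\!\!\int_0^1\big(k_t(u,v)-\ind{u<\theta}\big)\sqrt u\,du\,dv
&=\frac89\Big(2-\theta^{3/2}-(1-\theta)^{3/2}\Big)-\frac43\theta^{3/2}\\
&\le\frac89\Big(1+\frac32\theta-\frac52\theta^{3/2}\Big)\le\frac{24}{25},
\end{align*}
the last bracket being maximal at $\theta=4/25$, where it equals $27/25$. Let $D_L$ be the supremum of
$|e(s,t)|/\sqrt s$ over $0<s\le L$ and $0<t<1$. It is finite, because $|e(s,t)|\le s+|K|s^\beta$. Now
\eqref{eq:split} gives $D_L\le\frac{24}{25}D_L+C$, with $C$ independent of $L$. Hence $D_L\le25C$ for
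every $L$.
\end{proof}

\section{Quadrant queries}\label{sec:quadrant}

\subsection{The approximating fields}

With $K$ as in Proposition~\ref{prop:mean}, define
\[
\phi(x,y)=K\big(y\,h(x)+x\,h(y)\big)
\qquad\text{and}\qquad
M_m(z)=\sum_{R\in\cP_m}|R|^\beta\phi(z_R).
\]
We record three estimates. First, $\mu(s,(x,1))=f(s,x)$, and $\mu(s,(1,y))=f(s,y)$ by symmetry, while
$\mu$ and $\phi$ both vanish when $xy=0$. So Proposition~\ref{prop:mean} says that
\begin{equation}\label{eq:boundary}
\mu(s,z)=s^\beta\phi(z)+O(\sqrt s)\qquad\text{for $z$ on the boundary of }[0,1]^2.
\end{equation}
Second, an index counted in \eqref{eq:mu} for $(x,y)$ is also counted for $(x,1)$ or for $(1,y)$. Hence
$\mu(j,z)\le f(j,x)+f(j,y)\le Cj^\beta$ for all integers $j\ge0$. By Jensen's inequality,
\begin{equation}\label{eq:crude}
0\le\psi_j(u,z)\le C(ju)^\beta\qquad\text{for all }z\in[0,1]^2.
\end{equation}
Third, $\phi$ is H\"older continuous with exponent $\beta/2$. Both sides of a cell $R$ have length at
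least $|R|$, so $|z_R-z'_R|\le|z-z'|/|R|$. Summing over the $3m+1$ cells, we obtain, for $m\ge1$,
\begin{equation}\label{eq:holder}
|M_m(z)-M_m(z')|\le C\sum_{R\in\cP_m}|R|^{\beta/2}|z-z'|^{\beta/2}\le Cm\,|z-z'|^{\beta/2}.
\end{equation}

\subsection{Concentration and uniform approximation}

Burkholder's inequality \cite{Bu} states that, for $p\ge2$, every finite sequence of martingale
differences $\Delta_i$ satisfies $\|\sum_i\Delta_i\|_p\le C_p\|(\sum_i\Delta_i^2)^{1/2}\|_p$. By the
triangle inequality in $L^{p/2}$, it implies
\begin{equation}\label{eq:burk}
\Big\|\sum_i\Delta_i\Big\|_p\le C_p\Big(\sum_i\|\Delta_i\|_p^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:point}
For $p\ge2$, $1\le m\le n$ and $z\in[0,1]^2$, we have
$\|Z_n(z)-M_m(z)\|_p\le C_p(m^{-\eta}+mn^{-\eta})$.
\end{lem}

\begin{proof}
Consider the martingale $H_i=\E[G_n(z)\mid\cF_i]$, $m\le i\le n$, which ends at $H_n=G_n(z)$.

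\medskip\noindent
\emph{The initial value.} By Lemma~\ref{lem:cond},
\[
H_m-nxy-n^\beta M_m(z)=G_m(z)-mxy+\sum_{R\in\cP_m}\Big[\psi_{n-m}(|R|,z_R)-(n|R|)^\beta\phi(z_R)\Big].
\]
We have $|G_m(z)-mxy|\le m$. If $z\notin R$, the bracket is $O(\sqrt n+m|R|)$ by \eqref{eq:psi} and
\eqref{eq:boundary}. At most one cell contains $z$, and its bracket is $O((nS_m)^\beta)$ by
\eqref{eq:crude}. The right-hand side is thus $O(m\sqrt n+n^\beta S_m^\beta)$, and
Lemma~\ref{lem:largest} gives
\begin{equation}\label{eq:initial}
\|H_m-nxy-n^\beta M_m(z)\|_p\le C_p\,n^\beta(mn^{-\eta}+m^{-\eta}).
\end{equation}

\noindent
\emph{The increments.} For $m\le i<n$, compare the expressions for $H_{i+1}$ and $H_i$ given by
Lemma~\ref{lem:cond}. The terms outside the sums differ by $|G_{i+1}(z)-G_i(z)-xy|\le1$. By
\eqref{eq:psi}, the term of a cell $R$ common to $\cP_i$ and $\cP_{i+1}$ changes by at most $|R|$, and
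these changes add up to at most $1$. Five terms remain, those of $\cR_{i+1}$ and of its four pieces. By
\eqref{eq:crude}, each of them lies between $0$ and $C(nS_i)^\beta$. Since $nS_i\ge n/(3i+1)\ge1/3$, we
conclude that
\[
|H_{i+1}-H_i|\le C\,n^\beta S_i^\beta.
\]
By \eqref{eq:burk} and Lemma~\ref{lem:largest},
\[
\|G_n(z)-H_m\|_p\le C_p\,n^\beta\Big(\sum_{i\ge m}i^{-1-2\eta}\Big)^{1/2}\le C_p\,n^\beta m^{-\eta}.
\]
Adding \eqref{eq:initial} and dividing by $n^\beta$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:unif}
For $p\ge2$ and $1\le m\le n$, we have
$\|Z_n-M_m\|_{\infty,p}\le C_p\,n^{2/p}(m^{-\eta}+mn^{-\eta})$.
\end{proposition}

\begin{proof}
Every $z\in[0,1]^2$ lies in a square of the grid $\Gamma_n=\{0,1/n,\dots,1\}^2$. If $z^-$ and $z^+$ are
the south-west and north-east corners of that square, then $G_n(z^-)\le G_n(z)\le G_n(z^+)$. By
\eqref{eq:holder}, the function $nxy+n^\beta M_m(x,y)$ varies by at most $2+Cmn^{\beta/2}$ on the
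square. Therefore
\[
\|Z_n-M_m\|\le\max_{z\in\Gamma_n}|Z_n(z)-M_m(z)|+Cmn^{-\beta/2}.
\]
Bound the $p$th power of the maximum by the sum of the $(n+1)^2$ $p$th powers, and apply
Lemma~\ref{lem:point}. As $\beta/2>\eta$, the claim follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge0$, $m=2^k$ and $2^{21k}\le n\le2^{21(k+1)}$. Then $mn^{-\eta}\le m^{-\eta}=2^{-k/20}$, and
$n^{2/p}\le2\cdot2^{k/100}$ if $p\ge4200$. Proposition~\ref{prop:unif} gives
\begin{equation}\label{eq:block}
\|Z_n-M_{2^k}\|_{\infty,p}\le C_p\,2^{-k/25}\qquad\text{for }2^{21k}\le n\le2^{21(k+1)},
\end{equation}
first for such $p$, and then for all $p\ge1$ by monotonicity of the $L^p$ norms. The value
$n=2^{21(k+1)}$ is allowed for both $k$ and $k+1$, so that
\[
\|M_{2^{k+1}}-M_{2^k}\|_{\infty,p}\le C_p\,2^{-k/25}.
\]
Hence $\sum_k\|M_{2^{k+1}}-M_{2^k}\|$ converges almost surely and in every $L^p$. The continuous
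functions $M_{2^k}$ thus converge uniformly, almost surely, to a continuous function $\cG$, and
$\|M_{2^k}-\cG\|_{\infty,p}\le C_p2^{-k/25}$. As $\|M_1\|\le C$, all moments of $\|\cG\|$ are finite.
Together with \eqref{eq:block}, we get
\begin{equation}\label{eq:quadrant}
\|Z_n-\cG\|_{\infty,p}\le C_p\,n^{-\varepsilon}\qquad\text{for all }n\ge1,\quad\text{with }
\varepsilon=\frac1{21\cdot25}.
\end{equation}

Now apply $x\mapsto1-x$, or $y\mapsto1-y$, or both, to all the data points. This reflects the cells and
preserves the law of $(X_i)_{i\ge1}$. So \eqref{eq:quadrant} holds for each reflected sequence, with
its own continuous limit. Each of the nine rectangles in Lemma~\ref{lem:nine} is a quadrant
$[0,x]\times[0,y]$ for the original sequence or for a fixed reflected one, with $x\in\{b,1-a,1\}$ and
$y\in\{d,1-c,1\}$. Let $\cO(a,b,c,d)$ be the corresponding signed sum of the nine limits. It is
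continuous on $I$, and the two bounds in the theorem follow from the triangle inequality. Finally, the
$p$th moments of $\|n^{-\beta}(O_n-n\vol)-\cO\|$ are summable in $n$ when $p>1/\varepsilon$, which
gives almost sure convergence.
\end{proof}

\begin{rem}
We have not tried to optimize $\varepsilon$. The value of $K$ plays no role in the proof. Since
$\E[C_n(t)]=f(n,t)+f(n,1-t)$, it equals $K_1/2$, where $K_1$ is the constant computed in \cite{CuJo}.
\end{rem}

\section{Range queries in random $2$-d trees}\label{sec:kd}

In a $2$-d tree \cite{Be}, every cell has a type, $\perp$ or $=$. A point falling in a cell of type
$\perp$ cuts it vertically, and a point falling in a cell of type $=$ cuts it horizontally. The two
pieces receive the opposite type. We use a superscript $\sigma$ for the type of the unit square, write
$\bar\sigma$ for the opposite type, and denote the type of a cell $R$ by $\sigma(R)$. The analogue of
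the limit theorem for these trees is stated in \cite[Section~6]{BrSu}, and the argument above proves it
as well.

\begin{thm}
For each $\sigma\in\{\perp,=\}$, Theorem~\ref{thm:main} holds for the cost $O_n^\sigma$ in a random
$2$-d tree, with the same $\beta$ and a continuous limit $\cO^\sigma$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:nine} and~\ref{lem:largest} and the bounds \eqref{eq:psi} hold with the same proofs. So
does Lemma~\ref{lem:cond}, with $\psi^{\sigma(R)}_{n-m}$ in the term of the cell $R$. The derivation of
\eqref{eq:rec} now gives
\[
f^\perp(s,t)=\E[f^=(sw,\tau)]+O(\sqrt s)
\qquad\text{and}\qquad
f^=(s,t)=2\,\E[f^\perp(sV,t)]+O(\sqrt s).
\]
Substituting each relation in the other shows that $f^\sigma=Tf^\sigma+O(\sqrt s)$ for both types. By
Lemma~\ref{lem:analytic}, $f^\sigma(s,t)=K^\sigma s^\beta h(t)+O(\sqrt s)$ for some constants
$K^\sigma$. Exchanging the coordinates exchanges the types, so
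$\mu^\sigma(s,(1,y))=f^{\bar\sigma}(s,y)$. Therefore \eqref{eq:boundary}--\eqref{eq:holder} hold with
\[
\phi^\sigma(x,y)=K^\sigma y\,h(x)+K^{\bar\sigma}x\,h(y)
\qquad\text{and}\qquad
M_m(z)=\sum_{R\in\cP_m}|R|^\beta\phi^{\sigma(R)}(z_R).
\]
Beyond these estimates, Sections~\ref{sec:quadrant} and~\ref{sec:proof} use three properties of the
splitting rule: $\cP_m$ has at most $3m+1$ cells, an insertion cuts one cell into at most four pieces,
and the rule commutes with the reflections $x\mapsto1-x$ and $y\mapsto1-y$. All three hold for $2$-d
trees.
\end{proof}

\end{document}
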